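\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,thmtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\xb}{\bar{x}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}

\title{Global regularity and finite-time blowup for the lake equations with a sloping beach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study classical solutions of the lake equations when the depth $b$ vanishes on the beach like the $a$-th power of the distance, for any $a>0$. Earlier global regularity theorems assume that the potential vorticity $\frac{\omega^0}{b}$ is bounded, which smooth data need not satisfy. We prove global regularity under the scale-critical condition $\frac{\omega^0}{b}\in L^{\frac{a+2}{a},\infty}(b\diff x)$, which for smooth data says exactly that the vorticity vanishes on the beach. The main tool is a Lorentz space bound on vortex stretching, valid in lakes of general shape. We also show that the condition cannot simply be dropped. For every $a>0$, including the linear slope $a=1$, arbitrarily small smooth data blow up in finite time if the beach meets a vertical wall at an acute corner.
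\end{abstract}

\section{Introduction}

The lake equations model the slow horizontal motion of a shallow layer of inviscid fluid over an uneven bottom \cite{CHL}. For a lake $\Omega\subset\R^2$ with depth $b(x)>0$, they are
\begin{align}
\partial_t u+(u\cdot\nabla)u+\nabla P&=0 \label{Momentum}\\
\nabla\cdot(bu)&=0,
\end{align}
where $P$ is the pressure and the velocity $u$ is tangent to $\partial\Omega$. When $b$ is constant, this is the two dimensional Euler equation. Otherwise $u$ is not divergence free, and the vorticity $\omega=\partial_1u_2-\partial_2u_1$ is stretched as well as advected:
\begin{equation}\label{VortEqn}
\partial_t\omega+(u\cdot\nabla)\omega+(\nabla\cdot u)\omega=0,
\qquad
\nabla\cdot u=-\frac{u\cdot\nabla b}{b}.
\end{equation}
A column of fluid that moves into deeper water becomes taller and spins faster. The potential vorticity $\frac{\omega}{b}$ accounts for this effect exactly, and satisfies
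\begin{equation}
(\partial_t+u\cdot\nabla)\frac{\omega}{b}=0.
\end{equation}
If $b$ is bounded below, this gives a uniform bound on $\omega$, and global wellposedness was proven by Levermore, Oliver, and Titi \cite{LOT}.

On a beach the depth goes to zero. The standard model is $b=\varphi^a$, where $a>0$ and $\varphi$ is a smooth function comparable to the distance from the beach. Bresch and M\'etivier \cite{BM} proved global wellposedness in this setting when $\frac{\omega^0}{b}\in L^\infty$. This hypothesis does not follow from smoothness, and when $a>1$ it can fail even for a smooth vorticity that vanishes on the beach. Without it, fluid starting in very shallow water can be stretched by an arbitrarily large factor, and it is natural to ask whether smooth solutions can blow up.

We answer this question in two parts. Our lakes are bounded by beaches and vertical walls, which may meet at acute corners; every simply connected lake with a smooth shoreline and $b=\varphi^a$ is included. The precise definitions, including those of admissible data and of the exponent $\beta$, are in \Cref{DefSection}. Throughout the paper,
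\begin{equation}
p=\frac{a+2}{a},\qquad \diff\mu=b\diff x.
\end{equation}

\begin{theorem}\label{GlobalIntro}
Let $(\Omega,b)$ be a lake with any exponent $a>0$. Suppose $u^0\in C^{1,\alpha}(\Ob)$, $0<\alpha<\beta$, is admissible and $\frac{\omega^0}{b}\in L^{p,\infty}(\mu)$. Then the lake equations have a unique global solution $u\in L^\infty_{loc}\left([0,+\infty);C^{1,\alpha}(\Ob)\right)$, and
\begin{equation}\label{DoubleExp}
\|\omega(\cdot,t)\|_{L^\infty}\leq C_0\exp\left(\exp(C_0t)\right).
\end{equation}
If $\frac{\omega^0}{b}\in L^{p,1}(\mu)$, then
\begin{equation}\label{SingleExp}
\|\omega(\cdot,t)\|_{L^\infty}\leq C_0\exp(C_0t).
\end{equation}
Here $C_0$ depends on the lake and on $u^0$. For $u^0\in C^2(\Ob)$, each of the two Lorentz conditions holds if and only if $\omega^0$ vanishes on the beach. If the lake has no corners and $u^0$ is also in $C^\infty(\Ob)$, then $u(\cdot,t)\in C^\infty(\Ob)$ for all $t>0$.
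\end{theorem}

\begin{theorem}\label{BlowupIntro}
Let $(\Omega,b)$ be a lake with any exponent $a>0$, having a corner $x_*$ with angle $\Theta$ and orientation $\sigma\in\{\pm1\}$. Suppose $u^0\in C^{1,\alpha}(\Ob)$, $0<\alpha<\beta$, is admissible and $\sigma\omega^0(x_*)<0$. Then the solution blows up in finite time, with
\begin{equation}
T_{max}\leq\frac{a+2}{a\tan(\Theta)\,|\omega^0(x_*)|},
\qquad
\int_0^{T_{max}}\|\omega(\cdot,t)\|_{L^\infty}\diff t=+\infty.
\end{equation}
There are such data in $C^\infty(\Ob)$, arbitrarily small in every $C^k$ norm. Furthermore, for an open and dense set of smooth admissible data, the solution blows up either forward or backward in time.
\end{theorem}

\begin{remark}
The proof of \Cref{GlobalIntro} rests on the stretching bound
\begin{equation}\label{StretchIntro}
|\nabla\cdot u(x)|\leq C\left\|\frac{\omega}{b}\right\|_{L^{p,1}(\mu)}+C\|\omega\|_{L^\infty(D_x)},
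\end{equation}
where $D_x$ is a disk about $x$ whose radius is a small multiple of $\varphi(x)$. The last term can be omitted when $a\leq2$. The Lorentz norm is conserved, because $\frac{\omega}{b}$ is transported by a flow that preserves $\mu$.

This idea is taken from Miller \cite{Miller}. When $\Omega$ is the half plane $r>0$ and $b=r^{d-2}$, the lake equations are the axisymmetric, swirl-free Euler equation in $\R^d$. For $d=4$, Miller showed that the kernel of the stretching term lies in weak $L^2$ of the invariant measure, and paired it with the conserved $L^{2,1}$ norm of $\frac{\omega}{r^2}$. Danchin \cite{Danchin} had earlier used $L^{3,1}$ for $d=3$. Both arguments use an explicit Biot-Savart law. A general lake does not have one, and we obtain the kernel bounds from barriers instead.
\end{remark}

\begin{remark}
When $a>2$ we have $p<2$, and the Lorentz norm no longer controls the local, two dimensional part of the velocity. To handle the last term in \eqref{StretchIntro}, we use a weight that is truncated at a shrinking distance from the beach. This device is due to Shao, Wei, and Zhang \cite{SWZ}. They used it to prove global regularity for the axisymmetric, swirl-free Euler equation with $\frac{\omega^0}{r^{d-2}}\in L^{\frac{d}{d-2},\infty}$, in $\R^d$ for $d\leq6$ and in a cylinder in every dimension. \Cref{GlobalIntro} reaches the corresponding endpoint for every real $a>0$, with curved beaches and no symmetry.

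For degenerate lakes, the work of Bresch and M\'etivier was extended to rough geometries by Lacave, Nguyen, and Pausader \cite{LNP}, and to classical solutions by Al Taki and Lacave \cite{AL}. These results also take the potential vorticity to be bounded, so that $|\omega^0|\leq C\varphi^a$. For \Cref{GlobalIntro} it is enough that $|\omega^0|\leq C\varphi^{\frac{a}{a+2}}$, and this exponent is always less than one. For example, in a lake without walls let $u^0=b^{-1}(\partial_2\psi,-\partial_1\psi)$, where $\psi=\varphi^{a+3}g$ and $g$ is smooth. Then $u^0$ is smooth and
\begin{equation}
\omega^0=-2(a+3)g|\nabla\varphi|^2\varphi+O(\varphi^2).
\end{equation}
\Cref{GlobalIntro} always applies, while $\frac{\omega^0}{b}$ is unbounded if $a>1$ and $g$ is not identically zero on the beach.
\end{remark}

\begin{remark}
In the axisymmetric problem, smoothness in $\R^d$ forces $\omega$ to vanish on the axis. The singular swirl-free solutions of Elgindi \cite{Elgindi}, Chen \cite{Chen}, and Shao, Wei, Zhang, and Zhang \cite{SWZZ} instead have H\"older continuous vorticity; in \cite{SWZZ} the H\"older exponent can be any number below $1-\frac2d=\frac{a}{a+2}$. Nothing forces a smooth vorticity to vanish on a beach, and \Cref{BlowupIntro} exploits this. To our knowledge, it is the first example of blowup from smooth data for a linearly sloping beach.

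The mechanism is that at an acute corner the strain is determined by the vorticity at that point alone. Elgindi and Jeong \cite{EJ1,EJ2} used this property of corners to produce singularities for the Boussinesq and three dimensional Euler equations. In our case it gives an exact Riccati equation. The corner does not cause blowup by itself: for constant depth, Yudovich's theory holds in polygons with acute angles \cite{DT}.
\end{remark}

\begin{remark}
Our results do not classify all smooth data. The corner is essential to our proof of \Cref{BlowupIntro}, and we do not know whether smooth data can blow up on a linearly sloping beach with no corners. We also do not prove that the exponent $p$ is optimal in a general lake.
\end{remark}

\subsection{Definitions}\label{DefSection}

We begin with the geometry and the class of solutions.

\begin{definition}
A lake with exponent $a>0$ is a bounded, simply connected Lipschitz domain $\Omega\subset\R^2$ with a depth $b=\varphi^a$, where $\varphi\in C^\infty(\R^2)$ and $0<\varphi\leq1$ in $\Omega$. We require that the beach $\Sigma=\partial\Omega\cap\{\varphi=0\}$ is nonempty, that $\nabla\varphi\neq0$ on $\Sigma$, and that every boundary point is of one of the following types.
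\begin{enumerate}
\item A regular beach point, where $\varphi=0$ and near which $\Omega$ coincides with $\{\varphi>0\}$.
\item A wall point, where $\varphi>0$ and near which $\partial\Omega$ is a smooth curve.
\item A corner. After an isometry taking the point to the origin, we have near the origin
\begin{equation}\label{CornerCoords}
\Omega=\{0<x_2<mx_1\},\qquad m=\tan\Theta,\qquad 0<\Theta<\frac\pi2,
\end{equation}
and $\varphi$ is a constant multiple of $x_2$. The orientation $\sigma$ of the corner is $1$ if the isometry preserves orientation and $-1$ otherwise.
\end{enumerate}
We fix any $0<\beta<1$ such that $\beta\tan^2\Theta\leq1$ at every corner.
\end{definition}

The unit disk with $\varphi=1-|x|^2$ is a lake without corners. A triangle with its base on $x_2=0$, acute base angles, and a rounded apex is a lake with two corners, with $\varphi$ a multiple of $x_2$.

\begin{definition}
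A vector field $u\in C^1(\Ob)$ is admissible if $\nabla\cdot(bu)=0$ and $u$ is tangent to $\partial\Omega$ away from the corners. A solution of the lake equations is a family of admissible fields $u\in C\left([0,T);C^1(\Ob)\right)$ that satisfies \eqref{Momentum} in the sense of distributions for some $P$.
\end{definition}

Because $\Omega$ is simply connected, \eqref{Momentum} is equivalent to $\partial_t\omega+\nabla\cdot(u\omega)=0$. An admissible field vanishes at each corner, since by continuity it is tangent to both sides.

\begin{definition}
For a measure $\nu$ and $1<q<+\infty$, the Lorentz spaces $L^{q,1}(\nu)$ and $L^{q,\infty}(\nu)$ are given by the quasinorms
\begin{equation}
\|f\|_{L^{q,1}(\nu)}=\int_0^\infty\nu(\{|f|>\tau\})^{\frac1q}\diff\tau,
\qquad
\|f\|_{L^{q,\infty}(\nu)}=\sup_{\tau>0}\tau\,\nu(\{|f|>\tau\})^{\frac1q}.
\end{equation}
When no measure is shown, it is the Lebesgue measure.
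\end{definition}

We need two standard facts about these spaces \cite{Grafakos}.

\begin{proposition}\label{LorentzProp}
If $\frac1q+\frac1{q'}=1$, then $\int|fg|\diff\nu\leq C_q\|f\|_{L^{q,1}(\nu)}\|g\|_{L^{q',\infty}(\nu)}$. A linear operator that is bounded on $L^{3/2}$ and on $L^3$ is bounded on $L^{2,1}$.
\end{proposition}

\begin{remark}
Constants $C,c>0$ may depend on the lake and on the exponents $\alpha,\beta$, but not on the solution. We write $\Omega_\rho(x)=\Omega\cap B_\rho(x)$. The function $\varphi$ is comparable to the distance from $\Sigma$ in $\Omega$. Since $\Omega$ is Lipschitz, any two points $x,z\in\Omega$ are joined by a path in $\Omega$ of length at most $C|x-z|$, and $\Omega_\rho(x)$ contains a disk of radius $c\rho$ whenever $\rho\leq\operatorname{diam}\Omega$.

We fix a small $\kappa>0$ and set
\begin{equation}
D_x=\Omega_{\kappa\varphi(x)}(x).
\end{equation}
We choose $\kappa$ so that $\frac12\varphi(x)\leq\varphi\leq2\varphi(x)$ on $\Omega_{4\kappa\varphi(x)}(x)$, and so that $B_{4\kappa\varphi(x)}(x)$ meets $\partial\Omega$ in at most a smooth graph. After dilating by $\frac{1}{\varphi(x)}$, this graph and the coefficient $\frac{b}{b(x)}$ obey bounds that are independent of $x$. The classical interior and boundary estimates \cite{GT} therefore apply at this scale with uniform constants.
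\end{remark}

Both main theorems rely on the following local wellposedness result, which we prove in \Cref{LocalSection}.

\begin{theorem}\label{LocalThm}
For every admissible $u^0\in C^{1,\alpha}(\Ob)$, $0<\alpha<\beta$, there is a unique solution of the lake equations on a maximal interval $[0,T_{max})$, and $u\in L^\infty_{loc}\left([0,T_{max});C^{1,\alpha}(\Ob)\right)$. If $T_{max}<+\infty$, then
\begin{equation}\label{BKM}
\int_0^{T_{max}}\|\omega(\cdot,t)\|_{L^\infty}\diff t=+\infty.
\end{equation}
If the lake has no corners and $u^0\in C^\infty(\Ob)$, then $u(\cdot,t)\in C^\infty(\Ob)$ for all $t<T_{max}$.
\end{theorem}

\section{Bound on vortex stretching}

The goal of this section is the bound \eqref{StretchIntro}. We first construct the Biot-Savart law, then estimate irrotational flows near the beach and the corners, and finally convert those estimates into bounds on the kernel. Elliptic estimates for lakes with a smooth shoreline go back to \cite{BM}. We give a self-contained argument that also covers corners.

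Let $L\psi=-\nabla\cdot(b^{-1}\nabla\psi)$ and $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$. Since $b\leq1$, the space
\begin{equation}
\mathcal{H}=\left\{\psi\in H^1_0(\Omega):\int_\Omega b^{-1}|\nabla\psi|^2<+\infty\right\}
\end{equation}
is a Hilbert space that embeds continuously in $H^1_0$. For $f\in H^{-1}$, let $Gf\in\mathcal H$ be the solution of
\begin{equation}
\int_\Omega b^{-1}\nabla Gf\cdot\nabla\zeta=\langle f,\zeta\rangle\quad\text{for all }\zeta\in\mathcal H,
\end{equation}
and let $Kf=b^{-1}\nabla^\perp Gf$. The operator $G$ is symmetric and preserves positivity. If $u$ is admissible, then $bu$ has a stream function that vanishes on the connected set $\partial\Omega$, and an integration by parts shows that $u=K\omega$.

\begin{lemma}\label{BarrierLemma}
For all $f\in L^\infty(\Omega)$ and all $\rho>0$,
\begin{equation}\label{GBounds}
|Gf|\leq C\|f\|_{L^\infty}\varphi^{a+1},
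\qquad
\int_{\Omega\cap\{\varphi<\rho\}}|Gf|\leq C\rho^{a+2}\|f\|_{L^1}.
\end{equation}
In particular, $Gf$ is continuous on $\Ob$ and vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
Choose $\rho_0,c_0>0$ so that $|\nabla\varphi|^2-\rho_0|\Delta\varphi|\geq c_0$ on $\Ob\cap\{\varphi\leq\rho_0\}$. For $\rho\leq\rho_0$, let
\begin{equation}
h_\rho=\int_0^{\varphi}\tau^a(\rho-\tau)_+\diff\tau.
\end{equation}
The field $b^{-1}\nabla h_\rho=(\rho-\varphi)_+\nabla\varphi$ is Lipschitz, and
\begin{equation}
Lh_\rho=\mathbf 1_{\{\varphi<\rho\}}\left(|\nabla\varphi|^2-(\rho-\varphi)\Delta\varphi\right)\geq c_0\mathbf 1_{\{\varphi<\rho\}}.
\end{equation}
Testing with $\left(G\mathbf 1_{\{\varphi<\rho\}}-c_0^{-1}h_\rho\right)_+\in\mathcal H$, we find that
\begin{equation}\label{StripBound}
G\mathbf 1_{\{\varphi<\rho\}}\leq c_0^{-1}h_\rho\leq C\rho^{a+2}.
\end{equation}
By classical regularity, $G1$ is bounded on $\{\varphi\geq\frac{\rho_0}{2}\}$. For large $C$, the function $(G1-Ch_{\rho_0})_+$ therefore vanishes on this set, and testing with it gives $G1\leq Ch_{\rho_0}\leq C\varphi^{a+1}$. This proves the first bound. It also shows that $G\mathbf 1_{\{\varphi<\rho\}}\leq C\rho^{a+2}$ for $\rho>\rho_0$. The second bound follows by symmetry, since
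\begin{equation}
\int_{\{\varphi<\rho\}}|Gf|\leq\int_{\{\varphi<\rho\}}G|f|=\int_\Omega|f|\,G\mathbf 1_{\{\varphi<\rho\}}.
\end{equation}
\end{proof}

\begin{lemma}\label{BeachLemma}
Let $Q_r=(-r,r)\times(0,r)$, with coordinates $(s,y)$, and let
\begin{equation}
M=\partial_y^2-\frac ay\partial_y+A\partial_s^2+B\partial_s+E\partial_y,
\end{equation}
where $A,B,E\in C^\infty(\overline{Q_1})$ and $A>0$. Suppose $\psi\in C^\infty(Q_1)\cap C(\overline{Q_1})$ vanishes at $y=0$ and $M\psi=y^aF$, with $F\in C^\infty(\overline{Q_1})$. Then for every $k$ there is $k'$ such that
\begin{equation}
\left\|y^{-a}\nabla\psi\right\|_{C^k(Q_{1/2})}\leq C\left(\|\psi\|_{L^\infty}+\|F\|_{C^{k'}}\right),
\end{equation}
where $C$ depends only on $k$, $a$, $\min A$, and finitely many derivatives of the coefficients.
\end{lemma}

\begin{proof}
We will shrink the rectangle finitely many times. We first claim that if $h\in C^2(Q_r)\cap C(\overline{Q_r})$ vanishes at $y=0$, with $|h|\leq1$ and $|Mh|\leq y^a$, then
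\begin{equation}\label{Claim}
|h|+y|\nabla h|\leq Cy^{a+1}\quad\text{in }Q_{r'},\qquad r'<r.
\end{equation}
Suppose it is known that $|h|\leq Cy^\theta$ in $Q_r$ for some $0\leq\theta\leq a+\frac12$. This is true for $\theta=0$. Define
\begin{equation}
g(y)=\begin{cases}y^{\min(\theta+1,\,a+\frac12)},&\theta<a+\frac12\\ y^{a+1}-y^{a+\frac32},&\theta=a+\frac12.\end{cases}
\end{equation}
From the identity $My^\lambda=\lambda(\lambda-1-a)y^{\lambda-2}+\lambda Ey^{\lambda-1}$, there is a small $\epsilon>0$ such that
\begin{equation}
My^\theta\leq0,\qquad Mg\leq-c(y^\theta+y^a)\qquad\text{for }0<y<\epsilon.
\end{equation}
For $|s_0|<r'$, consider $H=C_1(s-s_0)^2y^\theta+C_2g(y)$ on the rectangle $|s-s_0|<r-r'$, $0<y<\epsilon$. Choose $C_1$ so that $H\geq|h|$ on the lateral sides. Since $M\left((s-s_0)^2y^\theta\right)\leq Cy^\theta$, we can then choose $C_2$ so that $MH\leq-y^a$, and $H\geq1$ on the top side. The maximum principle gives $|h(s_0,y)|\leq C_2g(y)$. After finitely many such steps we have $|h|\leq Cy^{a+1}$. The interior gradient estimate on disks of radius comparable to $y$ completes the proof of \eqref{Claim}.

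Normalize so that $\|\psi\|_{L^\infty}+\|F\|_{C^{k'}}\leq1$. We show by induction that $h_j=\partial_s^j\psi$ satisfies \eqref{Claim}. The case $j=0$ is the claim itself. If the bound holds for smaller indices, then $|h_j|\leq|\nabla h_{j-1}|\leq Cy^a$, so $h_j$ extends continuously by zero to $y=0$. Differentiating the equation $j$ times expresses $(M+j\partial_sA\,\partial_s)h_j$ as $y^a\partial_s^jF$ plus bounded multiples of $h_i$ with $i\leq j$ and of $\partial_yh_i$ with $i<j$. All of these terms are $O(y^a)$, so the claim applies to a constant multiple of $h_j$.

It follows that $v=y^{-a}\partial_y\psi$ has bounded derivatives in $s$. We have $\psi=y^{a+1}V$, where $V(s,y)=\int_0^1\tau^av(s,\tau y)\diff\tau$, and the equation becomes
\begin{equation}
\partial_yv=F-Ev-y\left(A\partial_s^2V+B\partial_sV\right).
\end{equation}
Any bound on derivatives of $v$ passes to $V$. Induction on the number of $y$ derivatives now bounds the mixed derivatives of both functions. Since $y^{-a}\nabla\psi=(y\partial_sV,v)$, this completes the proof.
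\end{proof}

\begin{proposition}\label{LocalEstProp}
Let $x\in\Ob$ and $0<\rho\leq\operatorname{diam}\Omega$. Suppose $\psi$ is continuous on $\overline{\Omega_\rho(x)}$, satisfies $L\psi=0$ in $\Omega_\rho(x)$, and vanishes on $\partial\Omega\cap B_\rho(x)$. Let $u=b^{-1}\nabla^\perp\psi$, and let
\begin{equation}
\|u\|_*=\|u\|_{L^\infty}+\rho\|\nabla u\|_{L^\infty}+\rho^{1+\beta}[\nabla u]_{C^\beta},
\end{equation}
with all norms taken over $\Omega_{\rho/2}(x)$. Then
\begin{align}
\|u\|_*&\leq C\rho^{-1}(\varphi(x)+\rho)^{-a}\|\psi\|_{L^\infty(\Omega_\rho(x))},\label{EstSup}\\
\|u\|_*&\leq C\rho^{-3}(\varphi(x)+\rho)^{-a}\|\psi\|_{L^1(\Omega_\rho(x))},\label{EstL1}\\
\|u\|_*&\leq C\|u\|_{L^\infty(\Omega_\rho(x))}.\label{EstU}
\end{align}
Furthermore, $K1\in C^{1,\beta}(\Ob)$. If the lake has no corners, then the same bounds hold for $\rho^j\|\nabla^ju\|_{L^\infty}$ for every $j$, and $K$ maps $C^\infty(\Ob)$ into itself.
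\end{proposition}

\begin{proof}
We begin with \eqref{EstSup}. We will use covering arguments, based on the fact that $\varphi(z)+r$ is comparable to $\varphi(x)+\rho$ when $|z-x|\leq\rho$ and $c\rho\leq r\leq\rho$.

If $\rho\leq\kappa\varphi(x)$, then \eqref{EstSup} and its analogue for all higher derivatives are classical. Near a regular beach point, take coordinates $(s,y)$ with $y=\varphi$ and with $s$ constant along the integral curves of $\nabla\varphi$. Then $\nabla s\cdot\nabla y=0$, and
\begin{equation}
-bL\psi=|\nabla\varphi|^2\left(\partial_y^2\psi-\frac ay\partial_y\psi\right)+|\nabla s|^2\partial_s^2\psi+\Delta s\,\partial_s\psi+\Delta\varphi\,\partial_y\psi.
\end{equation}
After dividing by $|\nabla\varphi|^2$ and dilating a small rectangle to $Q_1$, this is an operator as in \Cref{BeachLemma}, with uniformly controlled coefficients. A point that is within a small multiple of $\rho$ of the beach is covered by this case, and any other point is covered by the classical case with radius $c\rho$. Hence \eqref{EstSup} holds, for derivatives of all orders, whenever $\rho$ is at most a small multiple of the distance from $x$ to the corners.

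Now suppose $x$ is a corner and $\rho$ is small. Use the coordinates \eqref{CornerCoords}, dilate so that $\psi$ is defined for $x_1<2$, and normalize so that $|\psi|\leq1$. The previous step bounds $u$ on the segment $x_1=1$, so $|\psi|\leq Cx_2^{a+1}$ there. Let
\begin{equation}
H=x_2^{a+1}x_1^{1+\beta}-\frac\beta3x_2^{a+3}x_1^{\beta-1}.
\end{equation}
Since $\beta m^2\leq1$, we have $H\geq\frac23x_2^{a+1}x_1^{1+\beta}$ in the sector. We also compute that
\begin{equation}
\left(\Delta-\frac{a}{x_2}\partial_2\right)H
=\beta\left(1+\beta-\frac{2(a+3)}{3}\right)x_2^{a+1}x_1^{\beta-1}
-\frac{\beta(1-\beta)(2-\beta)}{3}x_2^{a+3}x_1^{\beta-3}\leq0.
\end{equation}
The maximum principle gives $|\psi|\leq CH$ for $x_1\leq1$, so $|\psi(z)|\leq C|z|^{a+2+\beta}$. Applying the previous step on disks of radius $c|z|$, we obtain
\begin{equation}
|\nabla^ju(z)|\leq C|z|^{1+\beta-j},\qquad j=0,1,2,
\end{equation}
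which bounds $u$ in $C^{1,\beta}$ near the corner. A second covering argument now proves \eqref{EstSup} in general.

For \eqref{EstL1}, let $z$ maximize $(\rho-|z-x|)^2|\psi(z)|$, and set $d=\rho-|z-x|$. Then $|\psi|\leq4|\psi(z)|$ on $\Omega_{d/2}(z)$, so \eqref{EstSup} gives $|\nabla\psi|=b|u|\leq\frac Cd|\psi(z)|$ on $\Omega_{d/4}(z)$. Therefore $|\psi|\geq\frac12|\psi(z)|$ on $\Omega_{cd}(z)$, and $d^2|\psi(z)|\leq C\|\psi\|_{L^1}$. This shows that $|\psi|\leq C\rho^{-2}\|\psi\|_{L^1}$ on $\Omega_{3\rho/4}(x)$, and we apply \eqref{EstSup} on disks of radius $\frac\rho4$.

For \eqref{EstU}, let $z\in\Omega_{\rho/2}(x)$, and note that $|\nabla\psi|\leq C(\varphi(x)+\rho)^a\|u\|_{L^\infty}$. If $B_{\rho/6}(z)\subset\Omega$, apply \eqref{EstSup} to $\psi-\psi(z)$ on this disk. Otherwise each point of $\Omega_{\rho/6}(z)$ is joined to $\partial\Omega$ by a segment in $\Omega_\rho(x)$, and we apply \eqref{EstSup} to $\psi$ itself.

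Finally, \Cref{BeachLemma} and the classical estimates allow a smooth right hand side, so $Kf$ is smooth away from the corners for every smooth $f$. At a corner, after normalizing so that $b=x_2^a$, the function
\begin{equation}\label{CornerPsi}
\psi_*=\frac{1}{a+2}x_2^{a+1}(mx_1-x_2)
\end{equation}
satisfies $L\psi_*=1$, vanishes on both sides, and has a linear velocity. Applying \eqref{EstSup} to $G1-\psi_*$ shows that $K1\in C^{1,\beta}(\Ob)$.
\end{proof}

\begin{proposition}\label{KernelProp}
Let $f\in L^\infty(\Omega)$ and $x\in\Omega$. If $f$ vanishes on $D_x$, then
\begin{equation}\label{FarBound}
|\nabla^jKf(x)|\leq C\int_\Omega\frac{|f(\xb)|}{|x-\xb|^{1+j}}\diff\xb,\qquad j=0,1.
\end{equation}
Without any restriction on the support of $f$,
\begin{equation}\label{L21Bound}
\|Kf\|_{L^\infty}\leq C\|f\|_{L^{2,1}}.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{FarBound}, it suffices to consider $f$ supported in an annulus $\rho\leq|x-\xb|<2\rho$ with $\rho\geq\kappa\varphi(x)$. Then $\Omega_\rho(x)\subset\{\varphi<C\rho\}$, so \eqref{GBounds} and \eqref{EstL1} give
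\begin{equation}
|Kf(x)|+\rho|\nabla Kf(x)|\leq C\rho^{-3-a}\rho^{a+2}\|f\|_{L^1}=\frac C\rho\|f\|_{L^1}.
\end{equation}

For \eqref{L21Bound}, the part of $f$ outside $D_x$ is controlled by \eqref{FarBound} and \Cref{LorentzProp}, because $|\xb|^{-1}\in L^{2,\infty}(\R^2)$. Suppose then that $f$ is supported in $D_x$. Let $\delta=\varphi(x)$, and define
\begin{equation}
\tilde f(\xi)=f(x+\delta\xi),\qquad\tilde\psi(\xi)=\delta^{-a-2}Gf(x+\delta\xi).
\end{equation}
On the part of the dilated lake where $|\xi|<2\kappa$, the function $\tilde\psi$ solves a uniformly elliptic equation with right hand side $\tilde f$, and by \eqref{GBounds} its $L^1$ norm there is at most $C\|\tilde f\|_{L^1}$. The local $W^{2,q}$ estimates show that the maps from $\tilde f$ to $\nabla\tilde\psi$ and $\nabla^2\tilde\psi$, restricted to $|\xi|<\kappa$, are bounded on $L^q$ for all $1<q<+\infty$. They are therefore bounded on $L^{2,1}$. Averaging over rays in a cone with vertex at the origin, we find that
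\begin{equation}
|\nabla\tilde\psi(0)|\leq C\int_{|\xi|<\kappa}\frac{|\nabla^2\tilde\psi|+|\nabla\tilde\psi|}{|\xi|}\diff\xi\leq C\|\tilde f\|_{L^{2,1}}.
\end{equation}
Since $|Kf(x)|=\delta|\nabla\tilde\psi(0)|$ and $\delta\|\tilde f\|_{L^{2,1}}=\|f\|_{L^{2,1}}$, this completes the proof.
\end{proof}

\begin{lemma}\label{WeakLemma}
For $x\in\Omega$, let $g_x(\xb)=|x-\xb|^{-2}\mathbf 1_{\Omega\setminus D_x}(\xb)$, and let $p'=\frac{a+2}{2}$ be the exponent conjugate to $p$. Then
\begin{equation}
\sup_{x\in\Omega}\|g_x\|_{L^{p',\infty}(\mu)}\leq C.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho\geq\kappa\varphi(x)$, then $b\leq C\rho^a$ on $\Omega_\rho(x)$, and so
\begin{equation}\label{Volume}
\mu(\Omega_\rho(x))\leq C\rho^{a+2}.
\end{equation}
The set $\{g_x>\tau\}$ is contained in $\Omega_\rho(x)$ with $\rho=\tau^{-1/2}$, and it is empty unless $\rho\geq\kappa\varphi(x)$. Its measure is therefore at most $C\tau^{-p'}$.
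\end{proof}

\begin{theorem}\label{StretchThm}
Suppose $u$ is admissible, and let $\eta=\frac\omega b$. Then for all $x\in\Omega$,
\begin{equation}\label{StretchStrong}
|\nabla\cdot u(x)|\leq C\|\eta\|_{L^{p,1}(\mu)}+C\|\omega\|_{L^\infty(D_x)},
\end{equation}
and the last term can be omitted if $a\leq2$. Furthermore, if $\varphi(x)\leq R\leq1$, then
\begin{equation}\label{StretchWeak}
|\nabla\cdot u(x)|\leq C\|\eta\|_{L^{p,\infty}(\mu)}\log\frac eR+C\|\omega\|_{L^\infty(D_x)}+C\int_{\Omega_R(x)\setminus D_x}\frac{|\omega(\xb)|}{|x-\xb|^2}\diff\xb.
\end{equation}
\end{theorem}

\begin{proof}
Write $u=K(\omega\mathbf 1_{\Omega\setminus D_x})+K(\omega\mathbf 1_{D_x})$. We bound the divergence of the first field by \eqref{FarBound}. For the second, we use the identity $\nabla\cdot v=-a\frac{v\cdot\nabla\varphi}{\varphi}$, which holds whenever $\nabla\cdot(bv)=0$, together with \eqref{L21Bound}. With $\delta=\varphi(x)$, this gives
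\begin{equation}\label{StretchBasic}
|\nabla\cdot u(x)|\leq C\int_\Omega g_x|\eta|\diff\mu+\frac C\delta\|\omega\mathbf 1_{D_x}\|_{L^{2,1}}.
\end{equation}
The first term is at most $C\|\eta\|_{L^{p,1}(\mu)}$ by \Cref{LorentzProp} and \Cref{WeakLemma}. The second is at most $C\|\omega\|_{L^\infty(D_x)}$, because $|D_x|\leq C\delta^2$. This proves \eqref{StretchStrong}.

If $a\leq2$, then $p\geq2$. Since $b$ is comparable to $\delta^a$ on $D_x$, we have instead
\begin{equation}
\frac1\delta\|\omega\mathbf 1_{D_x}\|_{L^{2,1}}\leq C\delta^{-\frac2p}\|\omega\mathbf 1_{D_x}\|_{L^{p,1}}\leq C\delta^{a-\frac{a+2}{p}}\|\eta\|_{L^{p,1}(\mu)}=C\|\eta\|_{L^{p,1}(\mu)}.
\end{equation}

For \eqref{StretchWeak}, cover $\Omega\setminus\Omega_R(x)$ with at most $C\log\frac eR$ annuli $\rho\leq|x-\xb|<2\rho$, where $\rho\geq R$. By \Cref{LorentzProp} and \eqref{Volume}, the contribution of each annulus to the integral in \eqref{StretchBasic} is at most
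\begin{equation}
C\rho^{-2}\|\eta\|_{L^{p,\infty}(\mu)}\,\mu(\Omega_{2\rho}(x))^{\frac1{p'}}\leq C\|\eta\|_{L^{p,\infty}(\mu)}.
\end{equation}
\end{proof}

\section{Local wellposedness}\label{LocalSection}

We now derive a Schauder estimate from the bounds of the previous section, using a dyadic argument of the kind in \cite{Wang}. \Cref{LocalThm} then follows along the lines of the corresponding theory for the Euler equation \cite{BKM}.

\begin{proposition}\label{SchauderProp}
For all $0<\alpha<\beta$ and all nonzero $\omega\in C^\alpha(\Ob)$, the field $K\omega$ is admissible, and
\begin{align}
\|K\omega\|_{C^{1,\alpha}}&\leq C\|\omega\|_{C^\alpha},\label{Schauder}\\
\|\nabla K\omega\|_{L^\infty}&\leq C\|\omega\|_{L^\infty}\log\left(e+\frac{\|\omega\|_{C^\alpha}}{\|\omega\|_{L^\infty}}\right).\label{LogBound}
\end{align}
If the lake has no corners, then $\|K\omega\|_{C^{k+1,\alpha}}\leq C_k\|\omega\|_{C^{k,\alpha}}$ for all $k\geq0$.
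\end{proposition}

\begin{proof}
Fix $x\in\Omega$, and let $\rho_i=2^{-i}\operatorname{diam}\Omega$. Let $f_i$ be the restriction of $\omega-\omega(x)$ to the annulus $\rho_{i+1}<|x-\xb|\leq\rho_i$, and let $u_i=Kf_i$. Then
\begin{equation}\label{mBound}
m_i:=\|f_i\|_{L^\infty}\leq\min\left(2\|\omega\|_{L^\infty},\|\omega\|_{C^\alpha}\rho_i^\alpha\right).
\end{equation}
By \eqref{L21Bound}, we have $\|u_i\|_{L^\infty}\leq C\rho_im_i$, and $u=K\omega=\omega(x)K1+\sum_iu_i$. By \eqref{EstU},
\begin{equation}
|\nabla u_i(x)|\leq Cm_i,\qquad[\nabla u_i]_{C^\beta(\Omega_{\rho_{i+2}}(x))}\leq C\rho_i^{-\beta}m_i.
\end{equation}
Let $P_i$ be the first order Taylor polynomial of $u_i$ at $x$. For $z\in\Omega$ and $r=|z-x|$, it follows that
\begin{equation}
|u_i(z)-P_i(z)|\leq\begin{cases}Cm_i\rho_i^{-\beta}r^{1+\beta},&r\leq c\rho_i\\ Cm_ir,&r>c\rho_i.\end{cases}
\end{equation}
We sum over $i$, using $0<\alpha<\beta$ and $K1\in C^{1,\beta}$. This shows that $u$ is differentiable at $x$, with $|\nabla u(x)|\leq C\|\omega\|_{L^\infty}+C\sum_im_i$ and
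\begin{equation}
|u(z)-u(x)-\nabla u(x)(z-x)|\leq C\|\omega\|_{C^\alpha}|z-x|^{1+\alpha}.
\end{equation}
The first bound and \eqref{mBound} give \eqref{LogBound}. Comparing the expansions at two points $x,x'$ on a nearby disk in $\Omega$ of radius $c|x-x'|$ gives \eqref{Schauder}. The field $u$ is tangent to the wall because $G\omega$ vanishes there, and to the beach because $au\cdot\nabla\varphi=-\varphi\nabla\cdot u$.

If there are no corners, subtract from $\omega$ its Taylor polynomial of degree $k$ at $x$, whose image under $K$ is smooth, and take $P_i$ of degree $k+1$. Then $m_i\leq C\|\omega\|_{C^{k,\alpha}}\rho_i^{k+\alpha}$. The two bounds on $u_i-P_i$ become $Cm_i\rho_i^{-k-1}r^{k+2}$ and $Cm_i\rho_i^{-k}r^{k+1}$, and these sum to $C\|\omega\|_{C^{k,\alpha}}r^{k+1+\alpha}$. We conclude by comparing polynomials as before.
\end{proof}

\begin{proof}[Proof of \Cref{LocalThm}]
If $u\in C\left([0,T];C^1(\Ob)\right)$ is admissible at each time, then it is tangent to each boundary arc and vanishes at the corners. Its flow $X(\cdot,t)$ is therefore a bi-Lipschitz map of $\Ob$ onto itself that preserves $\Omega$ and fixes the corners. The unique continuous solution of $\partial_t\omega+\nabla\cdot(u\omega)=0$ with data $\omega^0$ is given by
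\begin{equation}\label{Lagrange}
\omega(X(x,t),t)=\omega^0(x)\exp\left(-\int_0^t\nabla\cdot u(X(x,\tau),\tau)\diff\tau\right).
\end{equation}

For existence, let $N=\|\omega^0\|_{C^\alpha}$, which we may assume is positive, and let $T=\frac cN$. Consider the closed convex set of $\tilde\omega\in C(\Ob\times[0,T])$ with $\|\tilde\omega(\cdot,t)\|_{C^\alpha}\leq2N$ for all $t$. Map $\tilde\omega$ to the function $\omega$ given by \eqref{Lagrange} with $u=K\tilde\omega$. By \eqref{Schauder}, this map preserves the set if $c$ is small. Its image is uniformly H\"older continuous in $(x,t)$, and so is precompact. It is continuous, because uniform convergence within the set implies convergence in $C^{\alpha/2}$, and hence convergence of the velocities in $C^1$. Schauder's fixed point theorem gives a solution.

For uniqueness, let $u,\tilde u$ be two solutions, let $w=u-\tilde u$, and let $\theta=G(\omega-\tilde\omega)$. Then $\nabla\theta=bw^\perp$, where $w^\perp=(-w_2,w_1)$. The vorticity equation shows that $\omega-\tilde\omega\in C^1_tH^{-1}$, so $\theta\in C^1_t\mathcal H$. Using the identity $(\omega-\tilde\omega)w^\perp=(w\cdot\nabla)w-\frac12\nabla|w|^2$ and integrating by parts, we compute that
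\begin{equation}
\frac12\frac{\diff}{\diff t}\int_\Omega b|w|^2
=\int_\Omega\nabla\theta\cdot(u\omega-\tilde u\tilde\omega)
=\int_\Omega b\,\tilde u\cdot w^\perp(\omega-\tilde\omega)
=-\int_\Omega b\,w\cdot(w\cdot\nabla)\tilde u.
\end{equation}
Gr\"onwall's inequality gives $w=0$ if the initial data agree.

Next, differentiate the H\"older quotient of $\omega$ along pairs of trajectories. The stretching term contributes $\|\omega\|_{L^\infty}[\nabla\cdot u]_{C^\alpha}$, which is controlled by \eqref{Schauder}, and we find that
\begin{equation}
\|\omega(\cdot,t)\|_{C^\alpha}\leq\|\omega^0\|_{C^\alpha}+C\int_0^t\left(\|\nabla u\|_{L^\infty}+\|\omega\|_{L^\infty}\right)\|\omega\|_{C^\alpha}\diff\tau.
\end{equation}
By \eqref{LogBound}, the factor in parentheses is at most $C(1+\|\omega\|_{L^\infty})\log(e+\|\omega\|_{C^\alpha})$. If $T_{max}<+\infty$ and the integral in \eqref{BKM} were finite, then $\|\omega\|_{C^\alpha}$ would remain bounded, and the solution could be continued. This proves \eqref{BKM}.

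Finally, if there are no corners, the fixed point argument also applies in $C^{k,\alpha}$. Differentiating \eqref{VortEqn} $k\geq1$ times gives a transport equation for $\nabla^k\omega$, whose source has $C^\alpha$ norm at most $C_k\sum_{i+j=k}\|\omega\|_{C^{i,\alpha}}\|\omega\|_{C^{j,\alpha}}$. This is linear in the highest norm. By induction on $k$, every $C^{k,\alpha}$ norm stays bounded on compact subintervals of $[0,T_{max})$.
\end{proof}

\section{Global regularity}

We now combine \Cref{StretchThm} with the conservation of the Lorentz norms of $\frac\omega b$. When $a\leq2$ and $\frac{\omega^0}{b}\in L^{p,1}(\mu)$, this controls the vorticity directly. In the remaining cases we must also keep the vorticity bounded in a thin layer along the beach.

\begin{proposition}\label{InvariantProp}
For any solution of the lake equations, $\eta=\frac\omega b$ is constant along trajectories, and the quasinorms $\|\eta(\cdot,t)\|_{L^{p,1}(\mu)}$ and $\|\eta(\cdot,t)\|_{L^{p,\infty}(\mu)}$ are independent of time.
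\end{proposition}

\begin{proof}
Let $J=\det\nabla X=\exp\left(\int_0^t(\nabla\cdot u)\circ X\diff\tau\right)$. The constraint $u\cdot\nabla b=-b\nabla\cdot u$ gives $(b\circ X)J=b$, so $X$ preserves $\mu$. The identity \eqref{Lagrange} reads $(\omega\circ X)J=\omega^0$, so $\eta\circ X=\eta^0$. The distribution function of $\eta$ with respect to $\mu$ is therefore conserved.
\end{proof}

\begin{theorem}\label{GlobalThm}
Suppose $u^0\in C^{1,\alpha}(\Ob)$, $0<\alpha<\beta$, is admissible and $\eta^0=\frac{\omega^0}{b}\in L^{p,\infty}(\mu)$. Then $T_{max}=+\infty$ and \eqref{DoubleExp} holds. If $\eta^0\in L^{p,1}(\mu)$, then \eqref{SingleExp} holds, and if in addition $a\leq2$, then
\begin{equation}\label{DirectBound}
\|\omega(\cdot,t)\|_{L^\infty}\leq\|\omega^0\|_{L^\infty}\exp\left(C\|\eta^0\|_{L^{p,1}(\mu)}t\right).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{BKM}, it suffices to prove the bounds for $t<T_{max}$. The bound \eqref{DirectBound} is immediate from \eqref{Lagrange}, \Cref{StretchThm}, and \Cref{InvariantProp}.

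In general, $\omega^0$ vanishes on the beach, as we verify in \Cref{HypothesisProp}. Let $\gamma=\min\left(\alpha,\frac a2\right)$. Then
\begin{equation}
N=\sup_\Omega\frac{|\omega^0|}{\varphi^\gamma}<+\infty,
\end{equation}
and we may assume $N>0$. We treat the two Lorentz conditions together. If $\eta^0\in L^{p,1}(\mu)$, let $A=\|\eta^0\|_{L^{p,1}(\mu)}$ and $\Lambda(R)=1$. Otherwise, let $A=\|\eta^0\|_{L^{p,\infty}(\mu)}$ and $\Lambda(R)=\log\frac eR$. For a constant $C_*$ to be chosen, define $R(t)$ by
\begin{equation}\label{REqn}
\frac{R'}{R}=-C_*(N+A)\Lambda(R),\qquad R(0)=1.
\end{equation}
Following \cite{SWZ}, we consider the truncated quantity
\begin{equation}
Q(x,t)=|\eta(x,t)|\min\left(\varphi(x),R(t)\right)^{a-\gamma}R(t)^\gamma.
\end{equation}
Since $\varphi\leq1$, we have $\sup Q(\cdot,0)=N$. Along every trajectory on which $\eta\neq0$, the function $\log Q$ is Lipschitz in time, with a constant that is uniform on compact subintervals of $[0,T_{max})$. Therefore $\sup Q(\cdot,t)$ is finite and continuous. We will show that it never exceeds $N$.

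Suppose that $Q\leq2N$ on $\Omega\times[0,T]$. This means that
\begin{equation}\label{Bootstrap}
|\omega|\leq2N\max\left(\left(\frac\varphi R\right)^\gamma,\left(\frac\varphi R\right)^a\right).
\end{equation}
Let $\varphi(x)\leq R$. Then $\varphi\leq2R$ on $D_x$, so $\|\omega\|_{L^\infty(D_x)}\leq CN$. For $\xb\in\Omega_R(x)\setminus D_x$, we have $\varphi(\xb)\leq C|x-\xb|\leq CR$, and so
\begin{equation}
\int_{\Omega_R(x)\setminus D_x}\frac{|\omega(\xb)|}{|x-\xb|^2}\diff\xb\leq\frac{CN}{R^\gamma}\int_{B_R(x)}|x-\xb|^{\gamma-2}\diff\xb\leq CN.
\end{equation}
Applying \Cref{StretchThm} and \Cref{InvariantProp}, we obtain
\begin{equation}\label{LayerBound}
|\nabla\cdot u(x,t)|\leq C_1(N+A)\Lambda(R(t))\qquad\text{whenever }\varphi(x)\leq R(t),
\end{equation}
where $C_1$ does not depend on $C_*$ or $T$. We choose $C_*=\frac{C_1}{\gamma}$.

Now follow a trajectory, and let $\ell(t)=\min(\varphi(X),R)$. At almost every time, either $\varphi(X)<R$ and $\frac{\ell'}{\ell}=-\frac1a\nabla\cdot u$, or else $\frac{\ell'}{\ell}=\frac{R'}{R}\leq0$. Since $\eta$ is constant along the trajectory, \eqref{REqn} and \eqref{LayerBound} give
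\begin{equation}
\frac{\diff}{\diff t}\log Q=(a-\gamma)\frac{\ell'}{\ell}+\gamma\frac{R'}{R}\leq(C_1-\gamma C_*)(N+A)\Lambda(R)=0.
\end{equation}
Hence $Q\leq N$ on $[0,T]$, and by continuity $Q\leq N$ on all of $[0,T_{max})$. As in \eqref{Bootstrap}, it follows that
\begin{equation}
\|\omega(\cdot,t)\|_{L^\infty}\leq NR(t)^{-a}.
\end{equation}
Solving \eqref{REqn}, we have $R^{-1}=\exp\left(C_*(N+A)t\right)$ in the first case and $\log\frac eR=\exp\left(C_*(N+A)t\right)$ in the second. These give \eqref{SingleExp} and \eqref{DoubleExp}, respectively.
\end{proof}

\section{Hypothesis satisfied when the vorticity vanishes on the beach}

Here we translate the Lorentz conditions into rates of vanishing at the beach. Together with \Cref{LocalThm} and \Cref{GlobalThm}, this completes the proof of \Cref{GlobalIntro}.

\begin{proposition}\label{HypothesisProp}
Let $\omega\in C(\Ob)$.
\begin{enumerate}
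\item If $\frac\omega b\in L^{p,\infty}(\mu)$, then $\omega=0$ on $\Sigma$.
\item If $|\omega|\leq C'\varphi^\theta$, then $\frac\omega b\in L^{p,\infty}(\mu)$ when $\theta=\frac a{a+2}$, and $\frac\omega b\in L^{p,1}(\mu)$ when $\theta>\frac a{a+2}$.
\end{enumerate}
In particular, if $\omega$ is Lipschitz, then each Lorentz condition is equivalent to $\omega=0$ on $\Sigma$.
\end{proposition}

\begin{proof}
For small $\rho$, the $\mu$-measure of $\{\varphi<\rho\}$ is comparable to $\rho^{a+1}$. The same is true for the part of this set in a fixed neighborhood of any point of $\Sigma$. If $\omega$ is nonzero at a point of $\Sigma$, then for large $\tau$ the set $\{|\omega|>\tau b\}$ has measure at least a positive multiple of $\tau^{-\frac{a+1}{a}}$. Since $\frac{a+1}{a}<p$, this proves the first statement.

For the second, we may assume $\theta<a$, because $\varphi\leq1$. Then
\begin{equation}
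\mu\left(\{|\omega|>\tau b\}\right)\leq C''\min\left(1,\tau^{-\frac{a+1}{a-\theta}}\right).
\end{equation}
The exponent $\frac{a+1}{a-\theta}$ equals $p$ when $\theta=\frac{a}{a+2}$, and is larger than $p$ when $\theta$ is larger. Finally, a Lipschitz function that vanishes on $\Sigma$ satisfies the bound with $\theta=1>\frac{a}{a+2}$.
\end{proof}

\section{Finite-time blowup}

It remains to prove \Cref{BlowupIntro}. At a corner, the two boundary conditions and the constraint $\nabla\cdot(bu)=0$ impose three linear relations on the four entries of $\nabla u$. The stretching rate is then a fixed multiple of the vorticity.

\begin{lemma}\label{CornerLemma}
Suppose $u$ is admissible and $x_*$ is a corner with angle $\Theta$ and orientation $\sigma$. Then
\begin{equation}
\nabla\cdot u(x_*)=\sigma\,\frac{a\tan\Theta}{a+2}\,\omega(x_*).
\end{equation}
\end{lemma}

\begin{proof}
A reflection reverses the sign of $\omega$ and preserves $\nabla\cdot u$, so we may assume $\sigma=1$ and use the coordinates \eqref{CornerCoords}. We have $u(0)=0$, and all derivatives below are evaluated at the origin. Let $\lambda=\partial_2u_2$.

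Since $u_2=0$ on the beach, $\partial_1u_2=0$. Letting $x\to0$ along a ray in the constraint $\nabla\cdot u+a\frac{u_2}{x_2}=0$, we find that
\begin{equation}
\nabla\cdot u=-a\lambda,\qquad\partial_1u_1=-(a+1)\lambda.
\end{equation}
On the wall, $u_2=mu_1$. Differentiating in the direction $(1,m)$ gives $m\lambda=m(\partial_1u_1+m\partial_2u_1)$, and so
\begin{equation}
\omega=-\partial_2u_1=-\frac{(a+2)\lambda}{m}.
\end{equation}
Eliminating $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of \Cref{BlowupIntro}]
Let $u$ be the solution given by \Cref{LocalThm}, and let $q(t)=-\sigma\omega(x_*,t)$. The corner is a fixed point of the flow, so \eqref{Lagrange} and \Cref{CornerLemma} give
\begin{equation}
q'=\frac{a\tan\Theta}{a+2}\,q^2,
\qquad\text{and hence}\qquad
q(t)=\frac{q(0)}{1-\frac{a\tan\Theta}{a+2}\,q(0)\,t},
\end{equation}
for all $0\leq t<T_{max}$. Since $q(0)>0$ and $q$ is continuous on $[0,T_{max})$, the bound on $T_{max}$ follows. The divergence of the integral is then \eqref{BKM}.

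To construct smooth data, use the coordinates \eqref{CornerCoords}, normalized so that $b=x_2^a$. Let $\chi$ be a smooth cutoff that is supported in the neighborhood where these coordinates apply and equals one near the corner. With $\psi_*$ as in \eqref{CornerPsi}, let
\begin{equation}
v=b^{-1}\nabla^\perp(\chi\psi_*)
=\frac{\chi}{a+2}\big((a+1)mx_1-(a+2)x_2,\,-mx_2\big)+\frac{x_2(mx_1-x_2)}{a+2}\nabla^\perp\chi.
\end{equation}
This field is admissible and belongs to $C^\infty(\Ob)$. In these coordinates its vorticity equals one near the corner, so $u^0=-\epsilon v$ satisfies the hypothesis for every $\epsilon>0$.

Finally, $u^0\mapsto\omega^0(x_*)$ is a continuous linear functional on the space of smooth admissible fields, and it does not vanish at $v$. The set where it is nonzero is therefore open and dense. If $\sigma\omega^0(x_*)<0$, the solution blows up forward in time. If $\sigma\omega^0(x_*)>0$, we apply the same result to the solution $-u(x,-t)$, and conclude that $u$ blows up backward in time.
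\end{proof}

\begin{remark}
The two corners at the ends of a stretch of beach have opposite orientations. If $\omega^0$ is positive at both of them, or negative at both, then the solution blows up in both time directions. If instead a smooth $\omega^0$ vanishes on all of $\Sigma$, then \Cref{GlobalIntro} shows that the solution in the same lake exists for all time.
\end{remark}

\end{document}
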